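# Storing Arbitrary Dynamical Attractors in Nonreciprocal Associative Networks Beyond the Isotropic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to a recent mean-field theory, nonreciprocal Hebbian networks with isotropic eigenphases retrieve a memory up to load $\alpha\simeq0.27$ and lose fast limit cycles at every load. We show that neither limit is intrinsic. Within the same theory and at the same update rate, a cardioid distribution of eigenphases sustains retrieval up to at least $\alpha=0.58$, a bound that tends to $2/\pi$ for sequential updates. For the microscopic network we prove that, at small positive load, extensively many attractors are all retrievable for exponentially long times whenever a transverse Lyapunov exponent is negative. In continuous time this condition holds for all dissipative attractors if the symmetric part of the couplings is Hebbian. For isotropic rotations it places the low-temperature limit on storable cycles at the angle $\pi/3$. Finally, non-normal couplings store any list of uniformly Lipschitz dynamical systems of fixed dimension at positive load, to any accuracy and with no stability condition on the list.

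---

A single neural circuit can produce many different rhythms [1], which raises the question of how many dynamical memories one set of synapses can hold, and of which kinds. Symmetric Hebbian couplings store $0.138$ static patterns per neuron [2,3]. Nonreciprocal couplings reach $0.269$ for one long sequence [4] or for many long cycles [5], and extreme dilution gives $2/\pi$ patterns per connection of a neuron [6]. Aguilera and De Martino [7] developed a dynamical mean-field theory for extensively many attractors, each encoded by a small matrix. Their largest capacity, $\alpha_c\simeq0.27$, occurs for uniformly distributed eigenphases. They also require the response kernel to have spectral radius below one, which excludes cycles with rotation angle above about $0.32\pi$. Interference between superposed low-rank dynamical systems has been analysed in rate networks [8], and special architectures have very many cycles whose dynamics is not freely prescribed [9]. The classical rigorous results at extensive load concern static patterns [10–12].

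Here we go beyond Ref. [7] without changing the neurons or the form of the couplings. We first more than double its capacity. We then prove that all stored attractors can be retrieved in the microscopic network, and remove the restriction on which dynamics can be stored. Result 1 is derived from the mean-field equations of Ref. [7]. Results 2–6 are theorems that do not use those equations. Proofs are completed in the *End Matter*.

*Model*—The network has $N$ spins $x_{i,t}=\pm1$. At each step every spin independently keeps its value with probability $1-\Delta$. Otherwise it is redrawn with mean $f(h_{i,t})$, where $f(h)=\tanh\beta h$ and

$$
h_{i,t}=\sum_{j\ne i}J_{ij}x_{j,t},\qquad J_{ij}=\frac1N\sum_{\upsilon=1}^{L}\xi_{i,\upsilon}\cdot A^\upsilon\xi_{j,\upsilon}. \tag{1}
$$

The vectors $\xi_{i,\upsilon}\in\{\pm1\}^M$ are independent and uniform, and each block $A^\upsilon$ is a real $M\times M$ matrix. There are $P=LM$ patterns, and the load is $\alpha=P/N$.

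For a chosen target block we write $\xi_i$ and $A$. The other blocks are collected in $\hat\xi_i$ and the block-diagonal matrix $\hat A$. The target overlap, the background overlap and the crosstalk are

$$
m_t=\frac1N\sum_i\xi_ix_{i,t},\qquad \hat m_t=\frac1N\sum_i\hat\xi_ix_{i,t},\qquad r_t=|\hat m_t|. \tag{2}
$$

*Mean-field equations*—Let $\hat A$ be orthogonal, and let $\nu_k$ be the average of $e^{ik\phi}$ over its eigenphases. Reference [7] reduces the network to one spin subject to Gaussian noise of covariance $\alpha R$ and a retarded self-coupling $\alpha K$, with

$$
R=\sum_{n,n'\ge0}\nu_{n-n'}\,\chi^nq\,(\chi^\top)^{n'},\qquad K=\sum_{n\ge1}\nu_{n+1}\chi^n. \tag{3}
$$

Here $q_{t,s}=\langle x_tx_s\rangle$ and $\chi$ is the causal response. The $n=0$ term of $K$ is cancelled by the exclusion of self-couplings.

The value $0.27$ refers to $\Delta=0.1$, zero temperature and the target $A=I$. We take the same setting, with a cue along one target pattern. Whenever $K=0$, the equations of Ref. [7] become

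$$
m_{t+1}=(1-\Delta)m_t+\Delta\operatorname{erf}y_t,\qquad \chi_{t,s}=\Delta(1-\Delta)^{t-s-1}U_s\quad(t>s), \tag{4}
$$

where $R_t=R_{t,t}$, $y_t=m_t/\sqrt{2\alpha R_t}$ and $U_t=\sqrt{2/(\pi\alpha R_t)}\,e^{-y_t^2}$.

*Encoding with cardioid eigenphases*—Isotropy sets every $\nu_k$ with $k\neq0$ to zero. However, $\nu_1$ does not appear in $K$, so it can be used to cancel noise. We take $2\times2$ rotations with angles drawn from the cardioid density

$$
p(\phi)=\frac{1-\cos\phi}{2\pi}. \tag{5}
$$

Then $\nu_{\pm1}=-1/2$, all higher coefficients vanish, and $K=0$.

Define the random variables $k^n_t=(\chi^nx)_t$, and set $E_t=\sum_{n\ge1}\langle(k_t^n)^2\rangle$ and $D_t=\sum_{n\ge0}\langle k_t^nk_t^{n+1}\rangle$. Both sums are finite by causality. Equation (3) gives

$$
R_t=1+E_t-D_t=\frac12+\frac12\sum_{n\ge0}\big\langle(k_t^n-k_t^{n+1})^2\big\rangle\ge\frac12. \tag{6}
$$

By Eq. (4), $k^{n+1}_{t+1}=(1-\Delta)k_t^{n+1}+\Delta U_tk_t^n$. Squaring, summing over $n$ and eliminating $D_t$ yields the exact balance

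$$
E_{t+1}=(1-\Delta+\Delta U_t)^2E_t+2\Delta(1-\Delta)U_t(1-R_t)+\Delta^2U_t^2. \tag{7}
$$

Noise strong enough to erase the overlap would drive $E_t$ negative, which is impossible. This gives a bound that needs no assumption of stationarity.

**Result 1.** *Let $0<\Delta<1$ and $\rho=1+\Delta/[(1-\Delta)\sqrt{\pi\alpha}]$. Suppose that $\alpha\rho<2/\pi$, and let $m_\alpha$ be the positive root of $m=\operatorname{erf}(m/\sqrt{2\alpha\rho})$. For every $m_0\in(0,1]$, the solution of Eqs. (3)–(5) satisfies*

$$
\inf_tm_t>0,\qquad \limsup_{t\to\infty}m_t\ge m_\alpha. \tag{8}
$$

At $\Delta=0.1$ and $\alpha=0.58$ we have $\alpha\rho<0.628<2/\pi$, so

$$
\alpha_c\ge0.58. \tag{9}
$$

Reference [7] counts retrieval only when the overlap exceeds half its zero-load value. For $\alpha\le0.50$ we have $\alpha\rho<0.545$ and hence $m_\alpha>1/2$, so any limiting overlap passes this stricter test up to $\alpha=0.50$. As $\Delta\to0$, the equation for $m_\alpha$ becomes that of the extremely diluted network [6], and the bound (9) tends to $2/\pi$ at full connectivity.

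*Retrieval of all stored attractors*—Both $0.27$ and $0.58$ measure the load that one target tolerates. They count background blocks that cannot themselves be recalled, such as rotations with $\cos\phi\le0$, whose overlap always decays in continuous time. The mean-field limit also takes $N\to\infty$ at fixed time. We now ask when every block can be retrieved, and for how long.

From here on $0<\beta<\infty$ and $0<\Delta\le1$. The zero-load map and the mean gain are

$$
F_A(m)=(1-\Delta)m+\Delta\langle\sigma f(\sigma\cdot Am)\rangle_\sigma,\qquad u_A(m)=\langle f'(\sigma\cdot Am)\rangle_\sigma, \tag{10}
$$

with $\sigma$ uniform on $\{\pm1\}^M$. Let the blocks belong to a compact library $\mathcal A$ of matrices, not necessarily normal, and let $\Sigma$ be the union of their spectra. Consider a compact set of targets $\mathcal T\subset\mathcal A$ with a common compact trapping region $\mathcal D$, meaning that $F_A(\mathcal D)\subset\operatorname{int}\mathcal D$ for $A\in\mathcal T$. The motion inside $\mathcal D$ may be chaotic. Following the theory of synchronisation [13,14], we define the transverse exponent

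$$
\Gamma=\lim_{n\to\infty}\frac1n\max_{A\in\mathcal T,\;m\in\mathcal D,\;\lambda\in\Sigma}\ \sum_{t=0}^{n-1}\ln\big|1-\Delta+\Delta\lambda\,u_A(F_A^tm)\big|. \tag{11}
$$

By subadditivity, the limit exists and equals the infimum over $n$.

**Result 2.** *If $\Gamma<0$, there are $\alpha_0,\delta,\gamma,C>0$ with the following property. For each $0<\alpha\le\alpha_0$ there is $c>0$ such that, for large $N$ and $P\le\alpha N$, the statement below holds with probability at least $1-e^{-cN}$ over the patterns.*

*For every block with $A^\upsilon\in\mathcal T$ and every initial state with $m_0\in\mathcal D$ and $r_0\le\delta$,*

$$
m_t\in\mathcal D,\qquad |m_{t+1}-F_{A^\upsilon}(m_t)|\le C(\alpha+r_t^2),\qquad r_t\le C(\sqrt\alpha+e^{-\gamma t}r_0) \tag{12}
$$

*for all $t\le e^{cN}$, with probability at least $1-e^{-cN}$ over the updates.*

After a transient, the network thus follows the stored map with error $O(\alpha)$ per step. Finitely many pairs $(\mathcal T,\mathcal D)$ can be treated together by taking the worst constants, so the targets may exhaust the library. Suitable initial states are easy to prepare. We call a *cue* a state with independent spins of mean $\psi(\xi_i)$, for some $|\psi|\le1$. With probability exponentially close to one, it has $m_0=\langle\sigma\psi(\sigma)\rangle_\sigma+O(\alpha)$ and $r_0=O(\sqrt\alpha)$.

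For orthogonal blocks, which include all examples in Ref. [7], transverse growth gives a converse.

**Result 3.** *Let the blocks be orthogonal and $P/N\to\alpha$. Suppose that a fixed positive fraction of the eigenphases satisfy $|\phi|\le\phi_1$, and that for some $n$ the target obeys*

$$
\min_{m\in\mathcal D}\ \sum_{t=0}^{n-1}\ln\big|1-\Delta+\Delta e^{i\phi_1}u_A(F_A^tm)\big|>0. \tag{13}
$$

*There are $\delta,C>0$ such that, for all small $\alpha$, a cue with $m_0\in\mathcal D$ reaches $r_t>\delta$ within $C\ln(1/\alpha)$ steps, with probability tending to one as $N\to\infty$.*

The factors in Eq. (11) form the propagator of $(I-\lambda\chi)^{-1}$ at zero load. For an isotropic spectrum $\lambda=1$ dominates, and $\Gamma<0$ corresponds to the spectral-radius condition of Ref. [7]. In general $\Gamma$ depends on the library as well as on the target, and we use this freedom below.

*Encoding dissipative attractors*—For small $\Delta$, the map $F_A$ is an Euler step of the flow

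$$
\dot m=X_A(m)=-m+\langle\sigma f(\sigma\cdot Am)\rangle_\sigma. \tag{14}
$$

Let every block be $A=I+S$ with $S$ antisymmetric, so that the symmetric part of $J$ is the Hopfield matrix. The Jacobian of $X_A$ is $-I+\langle\sigma\sigma^\top f'\rangle_\sigma A$. The averaged matrix is symmetric, and its diagonal entries all equal $u_A$ because $\sigma_a^2=1$. Therefore $S$ drops out of the trace:

$$
\operatorname{div}X_A=M(u_A-1). \tag{15}
$$

Every eigenvalue in such a library has real part one, so

$$
\ln|1-\Delta+\Delta\lambda u_A|=\frac{\Delta}{M}\operatorname{div}X_A+O(\Delta^2). \tag{16}
$$

The contraction of phase-space volume by the retrieved attractor thus also damps its competitors.

**Result 4.** *Let $\mathcal A$ be a compact set of matrices $I+S$. Suppose that, for $A\in\mathcal T$, the field $X_A$ points strictly inward on the smooth boundary of $\mathcal D$. Suppose also that the flow is dissipative: for some $\tau$, $\int_0^\tau\operatorname{div}X_A\,dt<0$ along all orbits from $\mathcal D$. Then $\Gamma<0$ for all small $\Delta$, and Result 2 applies.*

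Indeed, $\mathcal D$ traps the Euler map for small $\Delta$, and Euler orbits converge uniformly to the flow on $[0,\tau]$. By Eq. (16), the sum in Eq. (11) with $n=\lceil\tau/\Delta\rceil$ converges uniformly to $M^{-1}\int_0^\tau\operatorname{div}X_A\,dt<0$. Subadditivity then gives $\Gamma<0$. The hypotheses hold near every hyperbolic attracting cycle and every volume-contracting strange attractor.

*Encoding cycles of any frequency*—For $M=2$, Eq. (14) includes the mean-field dynamics of the nonreciprocal Ising and Hopfield models [15,16]. The mean gain on its cycle has a simple low-temperature limit.

**Result 5.** *Let $A=g\begin{pmatrix}1&\omega\\-\omega&1\end{pmatrix}$, with $(g,\omega)$ in a compact subset of $(0,\infty)\times(1,\infty)$. For large $\beta$ the flow has a unique limit cycle, which is hyperbolic and attracting. As $\beta\to\infty$, its period and the time average $\bar u$ of the gain satisfy, uniformly,*

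$$
\text{period}\to4\ln\frac{\omega+1}{\omega-1},\qquad \bar u\to\frac1{2g}. \tag{17}
$$

Take $\mathcal D$ to be a thin trapping annulus around the cycle. For small $\Delta$, long sums in Eqs. (11) and (13) have the sign of $\bar u\operatorname{Re}\lambda-1$ whenever this is nonzero. Hence, for large $\beta$ and then small $\Delta$, the cycle is stored at extensive load if

$$
\max_{\lambda\in\Sigma}\operatorname{Re}\lambda<2g. \tag{18}
$$

A rotation by $\phi\in(\pi/4,\pi/2)$ has $g=\cos\phi$ and $\omega=\tan\phi$. In an isotropic library, Result 2 applies when $\cos\phi>1/2$, and Result 3 applies with small $\phi_1$ when $\cos\phi<1/2$. The threshold is therefore

$$
\phi_c=\pi/3. \tag{19}
$$

This is the continuous-time, low-temperature counterpart of the value $0.32\pi$ found numerically at $\Delta=0.1$ [7].

The obstruction comes from the slow blocks, whose eigenvalues have the largest real parts. A library of identical rotations satisfies Eq. (18) for every $\phi\in(\pi/4,\pi/2)$. So does a library with $g=1$ and any compact range of $\omega>1$. Since the period in Eq. (17) covers $(0,\infty)$, one network can retrieve extensively many cycles spread over any prescribed band of frequencies.

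*Retrieval of arbitrary attractors*—Equation (11) involves the background only through its eigenvalues. We can therefore place the dynamics in a nilpotent part of each block, which does not change the spectrum. Low-rank networks with suitably designed populations are known to approximate a single dynamical system [17]. The next result does so for extensively many systems at once, using independent binary patterns.

**Result 6.** *Fix $\beta$, $\Delta$, a dimension $d$, a Lipschitz constant $\ell$ and a tolerance $\eta\in(0,1)$. There are $M$ and $\alpha_0,c>0$ with the following property. Let $G_1,\dots,G_L$, with $L\le\alpha_0N/M$, be any $\ell$-Lipschitz maps of the closed unit ball of $\mathbb R^d$ into itself. Each $G_\upsilon$ determines a block $A^\upsilon$ and a linear readout $v\in\mathbb R^d$ of its overlaps.*

*With probabilities as in Result 2, every block can be cued with $v_0$ within $\eta$ of any chosen point of the ball, and then*

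$$
|v_t|\le1,\qquad |v_{t+1}-G_\upsilon(v_t)|\le\eta,\qquad m_t^0\ge1-\eta \tag{20}
$$

*for all $t\le e^{cN}$. Here $m^0$ is the overlap with one distinguished pattern of the block.*

Each memory is then a Hopfield pattern that carries its own dynamical system. The maps may be periodic, quasiperiodic or chaotic, and they need not be related to one another.

*Discussion*—Isotropic eigenphases do not maximise the capacity of Ref. [7]. A first harmonic in their distribution leaves the self-coupling at zero and makes recirculated crosstalk cancel part of the direct crosstalk. Whether all memories can be recalled is a separate question, governed by the transverse exponent. That exponent is negative for dissipative flows when the symmetric couplings are Hebbian, and it can be made negative for arbitrary dynamics with non-normal blocks.

The two kinds of result have different scopes. Equation (9) is a mean-field lower bound for a fixed-point target, in the same setting as the value it improves. Results 2, 4 and 6 cover all targets of the microscopic network, but their load $\alpha_0$ is small and we have not estimated it. It depends on $\beta$, $\Delta$ and the library, and in Result 6 on the accuracy. The largest load at which every block remains retrievable is still unknown.

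## End Matter

*Derivation of the cardioid bound*—We prove Result 1. Define

$$
b=2(1-\Delta)\rho,\qquad \tilde U_t=\frac{\operatorname{erf}y_t}{m_t},\qquad \mu_t=1-\Delta+\Delta\tilde U_t,\qquad \theta(m)=\frac{\operatorname{erf}(m/\sqrt{2\alpha\rho})}{m}-1.
$$

Then $m_{t+1}=\mu_tm_t$ and $0<m_t\le1$. The function $\theta$ is strictly decreasing and vanishes at $m_\alpha$.

Since $U_t=y_t\operatorname{erf}'(y_t)/m_t$, concavity of $\operatorname{erf}$ on $[0,\infty)$ gives $\tilde U_t\ge U_t$. Evaluating the tangent at $y_t$ at the point $y_t\sqrt{R_t/\rho}$ also gives

$$
1+\theta(m_t)\le\tilde U_t+U_t\big(\sqrt{R_t/\rho}-1\big)\le\tilde U_t-\tfrac12U_t(1-R_t/\rho). \tag{21}
$$

Equation (6) implies $U_t\le2/\sqrt{\pi\alpha}$. Using this for one factor in the last term of Eq. (7), we obtain

$$
E_{t+1}\le\big[\mu_t^2-\Delta^2(\tilde U_t-U_t)^2\big]E_t+b\Delta U_t(1-R_t/\rho). \tag{22}
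$$

Together with Eq. (21) and $2\Delta(\tilde U_t-1)\le\mu_t^2-1$, this yields $E_{t+1}+b\le\mu_t^2(E_t+b)-2b\Delta\theta(m_t)$. The positive quantity $V_t=(E_t+b)/m_t^2$ therefore obeys

$$
V_{t+1}\le V_t-\frac{2b\Delta\,\theta(m_t)}{m_{t+1}^2}. \tag{23}
$$

If $m_t\le m_\alpha-\epsilon$ for some $\epsilon>0$ and all large $t$, then $V_t$ would decrease by a fixed amount at each step and become negative. Hence $\limsup m_t\ge m_\alpha$.

For the other claim, note that $V_t$ can increase only when $m_t>m_\alpha$. By Eq. (22), an increase also requires

$$
b+b\Delta U_t(1-R_t/\rho)-\Delta^2(\tilde U_t-U_t)^2E_t>0.
$$

Because $y_t^2\le1/\alpha$, the gain $U_t$ is at least a constant times $R_t^{-1/2}$, so this inequality bounds $R_t$ from above. Then $y_t$ is bounded away from zero, and so is $\tilde U_t-U_t$. The same inequality now bounds $E_t$.

Thus $V_t$ increases only from a bounded range of values. By Eq. (23) and $\theta\ge-1$, each increase is at most $2b\Delta/[(1-\Delta)m_\alpha]^2$. It follows that $V_t$ is bounded, and $m_t^2\ge b/V_t$ is bounded away from zero. ∎

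*One step of the microscopic dynamics*—As in the rigorous theory of static memories [10–12], we use estimates on the patterns that hold for all spin states. Let $P\le\alpha N$ and $\alpha\le1$. Constants $C$, and those implicit in $O(\cdot)$, are independent of $N$ and $\alpha$.

A $k\times p$ matrix $X$ of independent uniform signs satisfies

$$
\|X^\top X-kI\|\le C\big(\sqrt{k(p+s)}+p+s\big) \tag{24}
$$

with probability at least $1-2e^{-s}$ [18]. Let $\Xi$ be the $N\times P$ pattern matrix and $\Xi_S$ its restriction to a set $S$ of rows. Apply Eq. (24) with $k=|S|$ and $s=\alpha N+k\ln(eN/k)$, and take a union bound over $S$. Since $x\ln(e/x)\le Cx^{2/3}$ on $(0,1]$,

$$
N^{-1}\|\Xi_S\|^2\le C\big[\alpha+(|S|/N)^{2/3}\big]\quad\text{for all }S. \tag{25}
$$

In particular $\|\Xi\|^2\le CN$, and $r\le C$ in every state.

For a target block, let $I_\sigma=\{i:\xi_i=\sigma\}$ and $b_\sigma=N^{-1}\sum_{i\in I_\sigma}\hat\xi_i$. Then

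$$
\Big|\frac{|I_\sigma|}N-2^{-M}\Big|\le\alpha,\qquad |b_\sigma|\le C\sqrt\alpha,\qquad \Big\|\frac1N\sum_{i\in I_\sigma}(\hat\xi_i\hat\xi_i^\top-I)\Big\|\le C\sqrt\alpha. \tag{26}
$$

The first bound is Hoeffding's inequality. For the other two, condition on the target patterns and apply Eq. (24), with $s=\alpha N$, to the rows $(1,\hat\xi_i)$, $i\in I_\sigma$. This is allowed because multiplying each row by an independent sign makes all entries uniform and independent without changing $X^\top X$. By a union bound, Eqs. (25) and (26) hold for all blocks and all $\sigma$, except with exponentially small probability. We fix such patterns.

The update noise is $N^{-1}\Xi^\top(x_{t+1}-\mathbb E[x_{t+1}|x_t])$. By Hoeffding's inequality, its projection on a fixed unit vector exceeds $s$ with conditional probability at most $e^{-Ns^2/C}$. Except with exponentially small probability, its $M$ target components are therefore $O(\alpha)$. A union bound over a $1/2$-net of the sphere, with at most $5^P$ points, likewise shows that its background part $w_t$ has norm $O(\sqrt\alpha)$. The same bounds and Eq. (26) give the stated properties of cues.

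The field is $h_i=\xi_i\cdot Am+z_i+O(\alpha)$, where $z_i=\hat\xi_i\cdot\hat A\hat m$ and the last term is the excluded self-coupling. Hence

$$
f(h_i)=f(\xi_i\cdot Am)+f'(\xi_i\cdot Am)z_i+e_i+O(\alpha),\qquad |e_i|\le C\min(z_i^2,|z_i|). \tag{27}
$$

We have $N^{-1}\sum_iz_i^2\le Cr^2$, so the set $S=\{i:z_i^2>r\}$ has at most $CrN$ elements. Use $e_i^2\le Crz_i^2$ outside $S$, and $e_i^2\le Cz_i^2$ with Eq. (25) inside $S$. This gives

$$
\frac1N\sum_ie_i^2\le Cr^3+Cr^2(\alpha+r^{2/3}).
$$

Consequently $|N^{-1}\sum_i\hat\xi_ie_i|\le C(\sqrt\alpha\,r+r^{4/3})$. For the target, $|N^{-1}\sum_i\xi_ie_i|\le Cr^2$.

The factors $f(\xi_i\cdot Am)$ and $f'(\xi_i\cdot Am)$ are constant on each $I_\sigma$. Summing Eq. (27) against $\xi_i$ and $\hat\xi_i$ and using Eq. (26), we find

$$
m_{t+1}=F_A(m_t)+O(\alpha+r_t^2), \tag{28}
$$

$$
\hat m_{t+1}=B(m_t)\hat m_t+\Delta\sum_\sigma f(\sigma\cdot Am_t)\,b_\sigma+w_t+O\big(\alpha+\sqrt\alpha\,r_t+r_t^{4/3}\big), \tag{29}
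$$

where $B(m)=(1-\Delta)I+\Delta u_A(m)\hat A$. In particular,

$$
\hat m_{t+1}=B(m_t)\hat m_t+O\big(\sqrt\alpha+r_t^{4/3}\big). \tag{30}
$$

A union bound over time makes these equations valid for all $t\le e^{cN}$, with probability at least $1-e^{-cN}$, for some $c=c(\alpha)>0$.

*Retrieval for exponentially long times*—We prove Result 2. As $\Gamma<0$, there is $n_1$ such that all products of $n_1$ consecutive scalar factors in Eq. (11) have modulus at most $1/4$.

Bring each block to upper triangular form by a unitary transformation, and conjugate it by $\operatorname{diag}(1,\epsilon,\dots,\epsilon^{M-1})$. Its off-diagonal part becomes $O(\epsilon)$, uniformly over $\mathcal A$. For small $\epsilon$, products of $n_1$ conjugated matrices $B$ along orbits in $\mathcal D$ thus have norm at most $1/2$. In the original basis, products of length $kn_1$ have norm at most $\epsilon^{1-M}2^{-k}$. Fix $n=kn_1$ so that this is at most $1/8$.

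By compactness there is $\eta_0>0$ with the following property. Any sequence that starts in $\mathcal D$ and obeys $|m_{t+1}-F_A(m_t)|\le\eta_0$ stays in $\mathcal D$, and its $n$-step products of $B$ have norm at most $1/4$.

Suppose that $m_t\in\mathcal D$ and $r_t\le\delta$. Equation (30) and $r\le C$ give $r_{t+j}\le C_1(r_t+\sqrt\alpha)$ for $j\le n$. For small $\delta$ and $\alpha$, the error in Eq. (28) is then below $\eta_0$ throughout these $n$ steps. Iterating Eq. (30),

$$
r_{t+n}\le\tfrac14r_t+C_2\big(\sqrt\alpha+r_t^{4/3}\big)\le\tfrac12r_t+C_2\sqrt\alpha\le\delta,
$$

provided that $C_2\delta^{1/3}\le1/4$ and $C_2\sqrt{\alpha_0}\le\delta/2$. Induction over windows of length $n$ proves Eq. (12). ∎

*Loss of retrieval*—We prove Result 3. Let $\Pi$ be the orthogonal projector onto the invariant subspace of $\hat A$ with $|\phi|\le\phi_1$. The modulus $|1-\Delta+\Delta ue^{i\phi}|$ is nondecreasing in $\cos\phi$. Its value at $\phi_1$ therefore bounds the expansion of $B$ from below on the range of $\Pi$, and from above on the complement. Replacing $n$ by a multiple, we may assume that the sum in Eq. (13) is at least $\ln8$.

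We first show that update noise seeds the growing modes. For fixed $T$, Eqs. (28) and (30) give $r_t=O(\sqrt\alpha)$ and $m_t=F_A^tm_0+O(\alpha)$ for $t\le T$, with constants depending on $T$. By Eq. (29),

$$
\hat m_T=Z+\sum_{s<T}\Phi_sw_s+O(\alpha^{2/3}),\qquad \Phi_s=\prod_{s<t<T}B(F_A^tm_0),
$$

where $Z$ is determined by the patterns and the initial state. Add the terms $\Pi\Phi_sw_s$ to $\Pi Z$ in time order. Each cross term in the squared norm has conditional mean zero and variance $O(1/N)$. The final squared norm is thus at least $|\Pi\Phi_0w_0|^2-o(1)$ in probability.

Put $X=\Pi\Phi_0$. The quantity $|Xw_0|^2$ is a quadratic form in $N$ independent, bounded, centred variables, with a matrix of norm $O(1/N)$. Its variance is therefore $O(1/N)$. Its mean is

$$
N^{-2}\sum_i\operatorname{Var}(x_{i,1}|x_0)\,|X\hat\xi_i|^2.
$$

For small $\alpha$, at least half of the sites have $|z_i|\le1$, and their variances exceed a positive constant. Moreover $X$ is block diagonal, so Hoeffding's inequality gives $|X\hat\xi_i|^2=\operatorname{Tr}X^\top X+o(N)$. This holds simultaneously for all $i$ and for the polynomially many possible values of $m_0$.

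For $T$ a multiple of $n$ we have $\operatorname{Tr}X^\top X\ge\alpha N\,8^{2T/n}/C$. With probability tending to one, it follows that

$$
|\Pi\hat m_T|\ge8^{T/n}\sqrt\alpha/C-O(\alpha^{2/3}),
$$

where $C$ is independent of $T$. Given any $K_0$, we can thus fix $T$ so that $|\Pi\hat m_T|\ge K_0\sqrt\alpha$ for all small $\alpha$.

Now let $Y_k=|\Pi\hat m_{T+kn}|$, $Y_k'=|(I-\Pi)\hat m_{T+kn}|$ and $Q_k=1+Y_k'/Y_k$. We have $Q_0\le\bar Q$, with $\bar Q$ independent of $\alpha$. While $r\le\delta$, with $\delta$ small, the target stays in $\mathcal D$ and Eq. (30) gives

$$
Y_{k+1}\ge(\Lambda_k-\epsilon_k)Y_k,\qquad Y_{k+1}'\le\Lambda_kY_k'+\epsilon_kY_k.
$$

Here $\Lambda_k\ge4$ is the product of the moduli at $\phi_1$ over the window, and $\epsilon_k=C(\sqrt\alpha/Y_k+Q_k^{4/3}Y_k^{1/3})$, with $C$ independent of $T$.

If $\epsilon_k\le1$, then $Y_{k+1}\ge2Y_k$ and $Q_{k+1}\le Q_ke^{\epsilon_k}$. Conversely, if doubling and the bounds $Q_j\le2\bar Q$ and $Y_j\le\delta$ have held up to step $k$, geometric summation gives

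$$
\sum_{j\le k}\epsilon_j\le2C/K_0+5C(2\bar Q)^{4/3}\delta^{1/3}.
$$

Choosing first $K_0$ and then $\delta$ makes the right side smaller than $\ln2$, which closes the induction. Hence $Y_k$ doubles until $r$ exceeds $\delta$, which takes $O(\ln(1/\alpha))$ steps. ∎

*Two-pattern cycles at low temperature*—We prove Result 5. Absorbing $g$ into $\beta$ multiplies the gain by $g$, so it suffices to take $g=1$. The fields $a=(1,1)\cdot Am$ and $b=(1,-1)\cdot Am$ obey

$$
\dot a=-a+f(a)-\omega f(b),\qquad \dot b=-b+f(b)+\omega f(a), \tag{31}
$$

and $u=[f'(a)+f'(b)]/2$. This system is invariant under quarter turns.

By that symmetry, a nonzero equilibrium could be taken with $a>0$ and $b\ge0$. It would satisfy $b\ge\omega f(a)>f(a)\ge a$, and hence $a=f(a)-\omega f(b)<0$. So the origin is the only equilibrium.

The function $H=\beta^{-1}\ln(\cosh\beta a\cosh\beta b)$ equals $|a|+|b|+O(1/\beta)$, and

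$$
\dot H=f(a)^2+f(b)^2-af(a)-bf(b).
$$

For large $\beta$ this is positive on $0<H\le1/4$, and it is always at most $2-H$. All nonzero orbits therefore enter the annulus $1/4\le H\le3$, which contains a cycle by the Poincaré–Bendixson theorem. (For a rotation by $\phi$ the two squares carry a factor $\cos\phi$, which proves the decay for $\cos\phi\le0$ mentioned in the main text.)

Within the annulus and outside the strips $|a|\le\beta^{-1/2}$ and $|b|\le\beta^{-1/2}$, we have $f=\operatorname{sign}+o(1)$ and $u=o(1)$. The strips are crossed with normal speed at least $\omega-1-o(1)$. The passage from $(s,0)$ to $(0,s')$ thus converges uniformly to that of $\dot a=1-\omega-a$, $\dot b=1+\omega-b$. Its duration $\tau$ and its endpoint satisfy

$$
e^{-\tau}=\frac{\omega-1}{s+\omega-1},\qquad \frac1{s'}=\frac1{\omega+1}+\frac{\omega-1}{\omega+1}\,\frac1s.
$$

The second relation is a contraction in $1/s$ with fixed point $s=2$. Every cycle therefore converges to the square with vertices $(\pm2,0)$ and $(0,\pm2)$, with quarter period $\tau=\ln[(\omega+1)/(\omega-1)]$.

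In the strip around $b=0$ with $a>0$, we have $\dot b=\omega+f(b)+o(1)$. One crossing thus contributes

$$
\int u\,dt\ \to\ \frac12\int_{-1}^{1}\frac{df}{\omega+f}=\frac\tau2,
$$

so $\bar u\to1/2$. By Eq. (15), the mean divergence on every cycle tends to $-1$, and every cycle is hyperbolic and attracting. Two nested attracting cycles would be separated by a nonattracting one, so the cycle is unique. All estimates are uniform on compact sets of parameters. ∎

*Construction of universal blocks*—We prove Result 6. Choose $g>1/\beta$ so large that the positive root of $m_*=f(gm_*)$ is at least $1-\eta/2$. Strict concavity gives $gf'(gm_*)<1$.

By the Arzelà–Ascoli and Weierstrass theorems, there is a finite set of polynomial maps $Q$ such that every admissible $G$ has one with

$$
\big|(1-\Delta)v+\Delta Q(v)-(1-\eta/2)G(v)\big|\le\eta/8\qquad(|v|\le1). \tag{32}
$$

Choose an odd $n\ge3$, at least as large as their degrees, with $f^{(n)}(gm_*)\ne0$. Such an $n$ exists. Otherwise the odd part of the analytic function $s\mapsto f(gm_*+s)$ would be a bounded polynomial, hence zero, contradicting $f'>0$.

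Write $\kappa=(m^0,v)$ and $\tilde Q(\kappa)=(m^0/m_*)^nQ(m_*v/m^0)$, which is a homogeneous polynomial of degree $n$. Let $\tanh s=\sum_lt_ls^l$, where $t_l\ne0$ for every odd $l$. There are finitely many vectors $c_j\in\mathbb R^d$ and $a_j\in\mathbb R^{1+d}$ such that

$$
\sum_jc_j(a_j\cdot\kappa)^l=\delta_{l,n}\,\frac{\tilde Q(\kappa)}{t_nf^{(n)}(gm_*)}\qquad(l=1,3,\dots,n). \tag{33}
$$

Indeed, $n$th powers of linear forms span the homogeneous polynomials of degree $n$, which solves the equation for $l=n$. Then replace each pair $(c,a)$ by the pairs $(e_kc,ka)$ for $k=1,\dots,(n+1)/2$. Here the $e_k$ solve the Vandermonde system $\sum_ke_kk^l=\delta_{l,n}$ for odd $l\le n$.

The block has one carrier pattern with overlap $m^0$, one pattern with overlap $m^j$ for each $j$, and $d$ cue patterns with overlap vector $m^{\rm c}$. We pad with zero rows and columns to reach a common size $M$. For small $\epsilon>0$, define

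$$
v=\epsilon^{-n}\sum_jc_jm^j+\frac{\sqrt d}{1-m_*}\,m^{\rm c},\qquad (Am)^0=gm^0,\quad (Am)^j=\epsilon\,a_j\cdot\kappa,\quad (Am)^{\rm c}=0. \tag{34}
$$

Thus $A$ is the composition of the linear maps $m\mapsto\kappa$ and $\kappa\mapsto Am$. By Eq. (33) with $l=1$, composing them in the opposite order gives $\operatorname{diag}(g,0,\dots,0)$. Every block therefore has spectrum $\{g,0\}$.

We next compute the zero-load map. Put $y=Am$ and $h=\sigma\cdot y$. Averaging over $\sigma_j$ applies $\sinh(y^j\partial)$ to $f$ in $\langle\sigma_jf(h)\rangle_\sigma$, and applies $\cosh(y^j\partial)$ to $f^{(l)}$ in $\langle f^{(l)}(h)\rangle_\sigma$. All derivatives of $f$ are bounded. Taylor's theorem and the identity $\sinh=\tanh\cdot\cosh$ therefore give

$$
\langle\sigma_jf(h)\rangle_\sigma=\sum_{l\le n,\ l\text{ odd}}t_l\,(y^j)^l\langle f^{(l)}(h)\rangle_\sigma+O(|y^j|^{n+2}). \tag{35}
$$

The averages on the right do not depend on $j$, so Eq. (33) removes all terms with $l<n$ from the readout. Since $f^{(n)}$ is even, $\langle f^{(n)}(h)\rangle_\sigma=f^{(n)}(gm^0)+O(\epsilon^2)$. The cue patterns do not enter $h$, so their averages against $f(h)$ vanish. Uniformly for bounded $\kappa$, the map $F_A$ thus acts as

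$$
\begin{aligned}
m^0&\mapsto(1-\Delta)m^0+\Delta f(gm^0)+O(\epsilon^2),\\
v&\mapsto(1-\Delta)v+\Delta\,\tilde Q(\kappa)\,\frac{f^{(n)}(gm^0)}{f^{(n)}(gm_*)}+O(\epsilon^2),
\end{aligned} \tag{36}
$$

and $u_A=f'(gm^0)+O(\epsilon^2)$.

Let $\mathcal D=\{m:|m^0-m_*|\le\zeta,\ |v|\le1,\ \max_a|m^a|\le2\}$. Choose first $\zeta\le\eta/2$ and then $\epsilon$ small enough that three properties hold on $\mathcal D$:

1. The new $m^0$ is strictly within $\zeta$ of $m_*$. This is possible because $m_*$ is a stable fixed point.
2. The new $v$ is within $\eta/4$ of $(1-\eta/2)G(v)$, by Eqs. (32) and (36). It therefore has norm below one and lies within $3\eta/4$ of $G(v)$.
3. The gain satisfies $\max_{\mathcal D}gu_A<1$.

The new overlaps are also bounded by $2-\Delta$ in modulus, so $\mathcal D$ is a trapping region. Since $\Sigma=\{g,0\}$, the third property gives $\Gamma<0$. The library is finite, so Result 2 applies to all blocks with common constants.

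Finally, to start near a point $v_*$ of the ball, use the cue

$$
\psi(\sigma)=m_*\sigma_0+\frac{1-m_*}{\sqrt d}\,(1-\eta/2)\,v_*\cdot\sigma_{\rm c}.
$$

It satisfies $|\psi|\le1$ and gives $m_0^0=m_*+O(\alpha)$, $v_0=(1-\eta/2)v_*+O(\alpha)$ and $r_0=O(\sqrt\alpha)$. For small $\alpha$ this state lies in $\mathcal D$. By Eq. (12), the readout then deviates from its zero-load update by $O(\alpha)$ per step. Taking $\alpha=\alpha_0$ so small that these errors are at most $\eta/4$ proves Eq. (20). ∎
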